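\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lap}{\mathcal{L}}

\begin{document}

\title[Sharp conditions for critical CSBPs]{Sharp conditions for the extinction rate of
continuous state branching processes in critical L\'evy environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bansaye, Pardo and Smadi proved that the survival probability of a continuous state branching
process in an oscillating L\'evy environment is asymptotically proportional to the probability
that the environment stays above a fixed level. They assume Spitzer's condition with
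$\rho\in(0,1)$, an $x\log^2x$ moment and a power lower bound on the branching mechanism.
We replace the power bound by Grey's condition, which is necessary, and we find a necessary and
sufficient condition for their conclusion. An $x\log x$ moment always suffices, and it is
necessary when the environment has finite variance. The exact moment condition is obtained for
all environments attracted to a stable law with $\rho\in(0,1)$. The rate extends to $\rho=1$ and
can fail for $\rho=0$. The main tool is an analogue of Spitzer's formula which involves the
branching process in a periodic environment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A continuous state branching process (CSBP) describes the size of a large population whose members
reproduce independently. When the growth rate of the population is perturbed by a L\'evy process,
one obtains a \emph{CSBP in a L\'evy environment}. These processes were constructed by He et al.\
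\cite{HLX} and by Palau and Pardo \cite{PP}. They are the continuous counterparts of Galton--Watson
processes in an i.i.d.\ environment.

In the critical regime, survival is mostly due to environments that avoid low values. In discrete
time, Afanasyev et al.\ \cite{AGKV} proved that the survival probability is proportional to the
probability that the associated random walk stays non-negative. They work under Spitzer's condition
with $\rho\in(0,1)$ and sufficient moment conditions. Dong et al.\ \cite{DSV} treated walks in the
Cauchy domain of attraction, for which $\rho\in\{0,1\}$. In continuous time, the first results
\cite{BH,BPS13,LX,PPS} concern stable branching mechanisms, for which the problem reduces to
exponential functionals.

The closest work to ours is that of Bansaye, Pardo and Smadi \cite{BPS}, who allow general
mechanisms subject to an $x\log^2x$ moment and a power lower bound. Cardona-Tob\'on and Pardo
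\cite{CP1,CP2} then studied the subcritical regimes. As far as we know, the hypotheses of
\cite{BPS} have not been weakened in the critical case.

Our aim is to determine exactly when the conclusion of \cite{BPS} holds. We do not condition the
environment to stay positive and we do not use exponential functionals. Instead, we view the
extinction time as the blow-up time of a monotone flow. We compute the asymptotics of its Laplace
transform by a cyclic counting argument, which adapts the combinatorial proof of Spitzer's formula
(\cite{Sp}, \cite[Chapter XII]{Fe}) from sums to compositions of monotone maps. The other classical
ingredients are Siegmund's duality \cite{Si} and Loynes' backward iteration \cite{Lo}.

\subsection{CSBPs in a L\'evy environment}
Let $\gamma\ge0$ and let $\mu$ be a measure on $(0,\infty)$ with
$\int(\theta\wedge\theta^2)\mu(\ud\theta)<\infty$. The branching mechanism is
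$\psi(\lambda)=\psi'(0+)\lambda+\psi_0(\lambda)$, where
\[
\psi_0(\lambda)=\gamma^2\lambda^2+\int_{(0,\infty)}(e^{-\lambda\theta}-1+\lambda\theta)\mu(\ud\theta).
\]
We put $\Phi(\lambda)=\psi_0(\lambda)/\lambda$. Under $\P_z$, the process $Z$ is the non-negative
strong solution of
\begin{multline*}
Z_t=z-\psi'(0+)\int_0^tZ_s\ud s+\int_0^t\sqrt{2\gamma^2Z_s}\,\ud B_s\\
+\int_0^t\!\int_{(0,\infty)}\!\int_0^{Z_{s-}}\theta\,\widetilde N(\ud s,\ud\theta,\ud u)
+\int_0^tZ_{s-}\ud K_s .
\end{multline*}
Here $B$ is a Brownian motion, $\widetilde N$ is a compensated Poisson measure with intensity
$\ud s\,\mu(\ud\theta)\ud u$, $K$ is a L\'evy process with jumps larger than $-1$, and the three are
independent.

Let $\xi$ be the L\'evy process such that $e^{\xi_t+\psi'(0+)t}$ is the stochastic exponential of
$K$. It is denoted by $\overline K$ in \cite{BPS}, and it may be any L\'evy process. We only use
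the following property of $Z$ (\cite[Proposition 2]{PP}, \cite[Theorem 3.4]{HLX}):
\begin{equation}\label{quenched}
\E_z\big[\exp\{-\lambda Z_te^{-\xi_t}\}\,\big|\,\xi\big]=\exp\{-zv_t(0,\lambda)\},
\end{equation}
where $s\mapsto v_t(s,\lambda)$ solves the backward equation
\begin{equation}\label{backward}
\partial_sv_t(s,\lambda)=e^{\xi_s}\psi_0\big(e^{-\xi_s}v_t(s,\lambda)\big),\qquad v_t(t,\lambda)=\lambda .
\end{equation}

\subsection{Properties of the L\'evy environment}
As in \cite{BPS}, $\xi$ is not a compound Poisson process. Let $I_t$ and $S_t$ be its infimum and
supremum on $[0,t]$, and let $\widehat V$ be the renewal function of its descending ladder height.
This function is subadditive, so $\widehat V(x)=O(x)$ at infinity. We compare
\[
F_z(t):=\P_z(Z_t>0)\qquad\text{with}\qquad \Pi(t):=\P(I_t>-1).
\]
Our assumption on the environment is
\[
{\bf (H1)}\qquad \xi\text{ oscillates and }\quad
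\liminf_{t\to\infty}\frac1t\int_0^t\P(\xi_s>0)\ud s>0 .
\]
Spitzer's condition says that this average has a limit $\rho$. When $\rho\in(0,1)$ it implies
{\bf (H1)}, and $\Pi(t)=t^{\rho-1}\ell(t)$ with $\ell$ slowly varying \cite[Theorem VI.18]{Be}.
Assumption {\bf (H1)} also covers oscillating environments with $\rho=1$, and it does not require
the average to converge.

\subsection{Main results}
Theorem 1 of \cite{BPS} states that $F_z(t)/\Pi(t)$ has a positive and finite limit, provided that
Spitzer's condition holds with $\rho\in(0,1)$ and that, for some $C>0$ and $\beta\in(0,1]$,
\begin{equation}\label{old}
\int^\infty\theta\ln^2\theta\,\mu(\ud\theta)<\infty,\qquad
\psi_0(\lambda)\ge C\lambda^{1+\beta}\quad\text{for all }\lambda\ge0 .
\end{equation}
Our only standing assumption on the mechanism is Grey's condition,
\[
{\bf (H2)}\qquad\int^\infty\frac{\ud\lambda}{\psi_0(\lambda)}<\infty .
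\]
It cannot be removed, since otherwise $F_z\equiv1$ \cite[Theorem 4.1]{HLX}.

The criterion involves the environment obtained by repeating the increments of $\xi$ on $[0,t]$
periodically. If $\xi_t>0$, there is a unique $\lambda_t>0$ with
$v_t(0,\lambda_te^{\xi_t})=\lambda_t$ (see Section \ref{secper}), and we set
\[
M_t=\sup_{0\le s\le t}e^{-\xi_s}v_t(s,\lambda_te^{\xi_t}).
\]
If $\xi_t\le0$ we set $M_t=0$. Thus $1-e^{-M_t}$ is the supremum, over all starting times, of the
probability that a unit mass survives forever in the periodic environment. Fix $\delta>0$ such that
\begin{equation}\label{delta}
\P\big(\xi_1>\Phi(\delta)\big)>0,
\end{equation}
which holds for all small $\delta$, and put
\[
\Delta(t)=\P(0<M_t\le\delta).
\]
This is the probability that the periodic environment is supercritical, but only barely so.

\begin{theorem}\label{main}
Assume {\bf (H1)} and {\bf (H2)}, and let $z>0$. The limit
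\[
c(z)=\lim_{t\to\infty}\frac{\P_z(Z_t>0)}{\P(I_t>-1)}
\]
exists and is finite. Moreover:
\begin{enumerate}
\item[(i)] $c(z)>0$ if and only if
\[
{\bf (C)}\qquad\int_1^\infty\Delta(t)\frac{\ud t}{t}<\infty .
\]
\item[(ii)] {\bf (C)} holds if $\int^\infty\theta\,\widehat V(\ln\theta)\mu(\ud\theta)<\infty$, and in
particular if $\int^\infty\theta\ln\theta\,\mu(\ud\theta)<\infty$.
\item[(iii)] If $t^{-1}\int_1^t\Delta(s)\ud s\to0$, whether or not {\bf (C)} holds, then there is
$C(z)\in(0,\infty)$ such that
\[
\P_z(Z_t>0)\sim C(z)\,\P(I_t>-1)\exp\Big\{-\int_1^t\Delta(s)\frac{\ud s}{s}\Big\},\qquad t\to\infty .
\]
\end{enumerate}
\end{theorem}

By (i), condition {\bf (C)} does not depend on $\delta$. For asymptotically stable environments it
is a moment condition. Suppose that
\[
{\bf (H3)}\qquad
\begin{array}{l}
\xi_t/a(t)\text{ converges in law to a stable variable of index }\alpha\in(0,2]\\
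\text{which is positive with probability }\rho\in(0,1).
\end{array}
\]
This implies Spitzer's condition. The function $a$ is regularly varying with index $1/\alpha$. We
take it continuous and strictly increasing, with $a(1)=1$, and we define
\[
G(x)=\int_1^\infty\1_{\{a(t)\le x\}}\frac{\ud t}{a(t)} .
\]

\begin{theorem}\label{stable}
Assume {\bf (H2)} and {\bf (H3)}. Then
\[
c(z)>0\iff\int_1^\infty\Phi\big(e^{-a(t)}\big)\frac{\ud t}{a(t)}<\infty
\iff\int^\infty\theta\,G(\ln\theta)\,\mu(\ud\theta)<\infty .
\]
\end{theorem}

The middle condition resembles the integral tests for first passage over a moving boundary; see
\cite{DSW} and the references therein. Both theorems come from the next formula, which holds in the
whole critical regime.

\begin{theorem}\label{spitzer}
Assume that $\xi$ oscillates and that {\bf (H2)} holds. For each $z>0$ there is $h(z)\in(0,\infty)$
such that
\[
\int_0^\infty e^{-qt}\,\P_z(Z_t>0)\ud t\sim
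h(z)\exp\Big\{\int_1^\infty e^{-qt}\,\P(M_t>\delta)\frac{\ud t}{t}\Big\},\qquad q\downarrow0 .
\]
\end{theorem}

In Theorem \ref{main}, on the other hand, oscillation alone is not enough.

\begin{proposition}\label{counter}
There exist a mechanism satisfying {\bf (H2)} and $\int^\infty\theta\ln\theta\,\mu(\ud\theta)<\infty$,
and an oscillating environment with $\P(\xi_t>0)\to0$, such that $F_1(t)/\Pi(t)$ has no limit.
\end{proposition}

Outside {\bf (H3)}, condition {\bf (C)} is still exact, but we do not know how to turn it into an
explicit condition on $\mu$. When $\Delta$ does not tend to $0$ on average, we obtain $c(z)=0$ and
the asymptotics of the Laplace transform, but no pointwise equivalent in general.

\subsection{Examples}
We assume {\bf (H2)} throughout.

\smallskip
{\it a) Finite variance case.} If $\xi$ is centred with finite variance, then $a(t)=\sqrt t$ and
$G(x)=2(x-1)^+$. Hence $\sqrt t\,\P_z(Z_t>0)$ has a finite limit, which is positive if and only if
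the Kesten--Stigum condition $\int^\infty\theta\ln\theta\,\mu(\ud\theta)<\infty$ holds.

\smallskip
{\it b) Stable case.} If {\bf (H3)} holds with $a(t)=t^{1/\alpha}$, then $c(z)>0$ if and only if
\[
\int^\infty\theta(\ln\theta)^{\alpha-1}\mu(\ud\theta)<\infty\quad(1<\alpha\le2),\qquad
\int^\infty\theta\ln\ln\theta\,\mu(\ud\theta)<\infty\quad(\alpha=1).
\]
For $\alpha<1$ the function $G$ is bounded, and $c(z)>0$ for every mechanism.

\smallskip
{\it c) Mechanisms without a power bound.} The inequality in \eqref{old} fails if
$\psi_0(\lambda)\sim\lambda\ln^2\lambda$ at infinity. It also fails for the tempered stable mechanism
$\psi_0(\lambda)=(1+\lambda)^{3/2}-1-3\lambda/2$. Theorem \ref{main} applies to both.

\smallskip
Section \ref{secprel} collects some fluctuation theory and introduces the flow. Section \ref{secper}
studies the periodic environment and proves Theorem \ref{spitzer}. Theorems \ref{main} and
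\ref{stable} are proved in Sections \ref{secmain} and \ref{secstable}, and Proposition \ref{counter}
in the Appendix. Unless otherwise stated, $\xi$ oscillates and {\bf (H2)} holds. The letters $c,C$
denote positive constants that may change from line to line, and
$\Lap f(q)=\int_0^\infty e^{-qt}f(t)\ud t$.

\section{Preliminaries}\label{secprel}

\subsection{L\'evy processes and fluctuation theory}
Let $\mathbf e_q$ be an independent exponential time with rate $q$, and let $\widehat\kappa$ be the
Laplace exponent of the descending ladder process. By \cite[Chapter VI]{Be},
\[
\P(-I_{\mathbf e_q}\in\ud x)=\widehat\kappa(q,0)\widehat V^{(q)}(\ud x),\qquad
\widehat\kappa(q,0)=k\exp\Big\{\int_0^\infty(e^{-t}-e^{-qt})\P(\xi_t\le0)\frac{\ud t}t\Big\},
\]
where $k>0$ and the measures $\widehat V^{(q)}$ increase to $\widehat V$ as $q\downarrow0$. The same
holds for $S$ and $-\xi$. Since $\ln q=\int_0^\infty(e^{-t}-e^{-qt})\ud t/t$, there are $k_1,k_2>0$
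such that, as $q\downarrow0$,
\begin{equation}\label{fristedt}
\Lap\Pi(q)\sim k_1\exp\Big\{\int_1^\infty e^{-qt}\,\P(\xi_t>0)\frac{\ud t}t\Big\},\qquad
\P(S_{\mathbf e_q}\le1)\sim\frac{k_2}{\Lap\Pi(q)} .
\end{equation}
Next, let $\sigma=\inf\{t:\xi_t>1\}$. The formula for the Green function of a half-line
\cite[Theorem VI.20]{Be}, applied to $1-\xi$, gives for every non-increasing $f\ge0$
\begin{equation}\label{green}
\E\int_0^\sigma f(1-\xi_t)\ud t\le C\int_{[0,\infty)}f(y)\widehat V(\ud y).
\end{equation}

We also use an elementary bound on occupation times. Let $T$ be a stopping time and let $(A_t)$ be
adapted events. If $\P(T\le t+t_0\,|\,\mathcal F_t)\ge c$ on $A_t\cap\{t<T\}$ for every $t$, then
\begin{equation}\label{trials}
\E\int_0^T\1_{A_t}\ud t\le\frac1c\int_0^\infty\P(t<T\le t+t_0)\ud t\le\frac{t_0}c .
\end{equation}

\subsection{The backward equation as a flow}
Put $g(x)=\Phi(e^{-x})$. This function is smooth, positive and strictly decreasing, with
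$g(+\infty)=0$. Assumption {\bf (H2)} reads $\int_{-\infty}^0\ud x/g(x)<\infty$.

\begin{lemma}\label{moment}
Let $H$ be the distribution function of a locally finite measure on $[0,\infty)$, with
$H(2x)\le C(1+H(x))$ for $x\ge1$. Then $\int g\,\ud H<\infty$ if and only if
$\int^\infty\theta H(\ln\theta)\mu(\ud\theta)<\infty$.
\end{lemma}

\begin{proof}
Since $e^{-u}-1+u\asymp u\wedge u^2$, we have
\begin{equation}\label{gsize}
g(x)\asymp\gamma^2e^{-x}+\int\theta\,(1\wedge\theta e^{-x})\mu(\ud\theta).
\end{equation}
The doubling property gives $H(x+y)\le C(1+H(x))(1+y)^k$ for some $k$ and all $x,y\ge0$. So the
first term of \eqref{gsize} and the part $\theta<1$ of the second are $\ud H$-integrable. For
$\theta\ge1$,
\[
\int(1\wedge\theta e^{-x})\ud H(x)=\int_0^\infty H(\ln\theta+y)e^{-y}\ud y ,
\]
which lies between $H(\ln\theta)$ and $C(1+H(\ln\theta))$.
\end{proof}

Consider the pathwise equations
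\begin{equation}\label{X}
X^x_t=x+\xi_t-\int_0^tg(X^x_s)\ud s,
\end{equation}
\begin{equation}\label{Y}
Y^y_t=y-\xi_t+\int_0^tg(Y^y_s)\ud s .
\end{equation}
They are ordinary differential equations for $X-\xi$ and $Y+\xi$. Their solutions are unique, and
they are continuous and strictly increasing in the initial value. Since $Y^y\ge y-\xi$, the process
$Y^y$ is defined at all times. The process $X^x$ can only blow up to $-\infty$. We call $\zeta^x$
its blow-up time, and we set $X^x_t=-\infty$ for $t\ge\zeta^x$. Finally, let
\[
Y=Y^{-\infty}=\lim_{y\downarrow-\infty}Y^y,\qquad Q_x(t)=\P(\zeta^x>t).
\]
The process $e^{-Y}$ is the Laplace dual of $Z$; see \cite{FV} for this notion.

\begin{lemma}\label{dual}
Let $t,z>0$ and $x,b\in\R$. Then $Y_t>-\infty$,
\[
Q_x(t)=\P(Y_t<x),\qquad \P(Y_t<x\le Y^b_t)=\P(-\infty<X^x_t\le b),
\]
and $F_z(t)=\int Q_x(t)\nu_z(\ud x)$, where $\nu_z(\ud x)=ze^{-x}\exp\{-ze^{-x}\}\ud x$.
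\end{lemma}

\begin{proof}
On $[0,t]$ the function $n=Y^y+\xi$ satisfies $n'\ge g(n-I_t)$. Hence
$\int_{-\infty}^{n_t-I_t}\ud x/g(x)\ge t$, which bounds $n_t$ from below uniformly in $y$.

Let $\widehat\xi_s=\xi_t-\xi_{(t-s)-}$ for $s\le t$. This process has the same law as $\xi$ on
$[0,t]$. If $X$ solves \eqref{X} on $[0,t]$, then $s\mapsto X_{(t-s)-}$ solves \eqref{Y} driven by
$\widehat\xi$, and conversely. Thus, almost surely, the solution $\widehat Y^y$ driven by
$\widehat\xi$ is such that $\widehat Y^y_t$ is the initial value of the solution of \eqref{X} that
equals $y$ at time $t$. By monotonicity and continuity,
\[
X^x_t>y\iff\widehat Y^y_t<x,\qquad x\in\R,\ y\in[-\infty,\infty).
\]
This gives the two displayed identities.

By \eqref{backward}, $s\mapsto\xi_s-\ln v_t(s,\lambda)$ solves \eqref{X} and equals
$\xi_t-\ln\lambda$ at time $t$. Therefore $v_t(0,\infty)=\exp\{-\widehat Y^{-\infty}_t\}$. Letting
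$\lambda\to\infty$ in \eqref{quenched}, we get
$F_z(t)=\E[1-\exp\{-ze^{-Y_t}\}]=\E[\nu_z((Y_t,\infty))]$.
\end{proof}

\begin{lemma}\label{apriori}
{\rm (a)} For all $x,b\in\R$, we have $\int_0^\infty\P(-\infty<X^x_t\le b)\ud t<\infty$.

{\rm (b)} There is $x_0$ such that $Q_x(t)\le e^{1+(x-x_0)^+/2}\,Q_{x_0}(t)$ for all $x$ and $t$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{dual}, $\P(\zeta^y\le1)=\P(Y_1\ge y)>0$ for some $y$. Since $\P(\xi_1<0)>0$, there
is $n$ such that $X^b_n\le b+\xi_n\le y$ with positive probability. Hence $\P(\zeta^b\le n+1)>0$,
and \eqref{trials} applies by monotonicity.

(b) By the strong Markov property and monotonicity,
\[
Q_x(t)\ge\P\big(X^x\text{ enters }[x+1,\infty)\big)\,Q_{x+1}(t).
\]
As $x\to\infty$, $X^x-x$ converges to $\xi$ locally uniformly, and $\sup\xi=\infty$. So the first
factor tends to $1$. Choose $x_0$ such that it exceeds $e^{-1/2}$ for $x\ge x_0$, and iterate.
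\end{proof}

\section{CSBP in a periodic environment}\label{secper}

\subsection{Definition and first properties}
Fix $t>0$. The map
\begin{equation}\label{displacement}
y\mapsto Y^y_t-y=-\xi_t+\int_0^tg(Y^y_s)\ud s
\end{equation}
is continuous and strictly decreasing. It tends to $+\infty$ at $-\infty$ by Lemma \ref{dual}, and
to $-\xi_t$ at $+\infty$. So if $\xi_t>0$, equation \eqref{Y} has exactly one solution $Y^\circ$ on
$[0,t]$ with $Y^\circ_0=Y^\circ_t$, and if $\xi_t\le0$ it has none. This solution satisfies
\begin{equation}\label{balance}
\xi_t=\int_0^tg(Y^\circ_s)\ud s .
\end{equation}
By time reversal, the same statements hold for \eqref{X}. This justifies the definition of
$\lambda_t$: the periodic solution of \eqref{X} is $\xi_s-\ln v_t(s,\lambda_te^{\xi_t})$, and its
infimum is $-\ln M_t$. Put $b=-\ln\delta$. Then
\begin{equation}\label{pDelta}
\begin{split}
p(t):=\P(M_t>\delta)&=\P(\xi_t>0,\ \inf Y^\circ<b),\\
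\Delta(t)=\P(\xi_t>0)-p(t)&=\P(\xi_t>0,\ \inf Y^\circ\ge b).
\end{split}
\end{equation}
Let $L_t$ be the Lebesgue measure of $\{s\le t:Y^\circ_s<b\}$ if $\xi_t>0$, and $L_t=0$ otherwise.
By right-continuity, $p(t)=\P(L_t>0)$.

We regard $[0,t)$ as a circle. Rotating the increments of $\xi$ around this circle preserves their
law, and it rotates $Y^\circ$. We call this property \emph{rotation invariance}.

\subsection{A cyclic identity}
Let $0=\Gamma_0<\Gamma_1<\cdots$ be the arrival times of a Poisson process with rate $\eta$,
independent of $\xi$. Let $W$ start from $b$ and follow \eqref{Y}, except that it is \emph{reset}
to $b$ at each time $\Gamma_n$ at which it is strictly below $b$. The reset times $T_1<T_2<\cdots$,
together with $T_0=0$, form a renewal process, which may be terminating. Note that $Y\le W$, so
$Y_{T_j}\le b$. For $q>0$, put
\[
U_\eta(q)=\sum_{j\ge0}\E[e^{-qT_j}],\qquad p_\eta(t)=\E[1-e^{-\eta L_t}].
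\]

\begin{lemma}\label{cyclic}
For $q,\eta>0$, we have
$\displaystyle U_\eta(q)=\exp\Big\{\int_0^\infty e^{-qt}p_\eta(t)\frac{\ud t}t\Big\}$.
\end{lemma}

\begin{proof}
Let $w_m=\E[e^{-q\Gamma_m};T_1=\Gamma_m]$. Then $U_\eta(q)=(1-\sum_mw_m)^{-1}$, so
\begin{equation}\label{logU}
\ln U_\eta(q)=\sum_{n\ge1}\sum_{j\ge1}\frac1j\sum_{m_1+\dots+m_j=n}w_{m_1}\cdots w_{m_j}.
\end{equation}
The pieces of $\xi$ between consecutive arrival times, together with their lengths, are i.i.d.\
blocks. Arrange the first $n$ blocks around a circle of length $\Gamma_n$. Let $E_n$ be the event
that the dynamics with resets has a trajectory of period $\Gamma_n$ with at least one reset.

Such a trajectory is unique. Indeed, two of them are ordered, by monotonicity. At a reset time of
the upper one they both equal $b$, so they coincide. Hence $E_n$ is the disjoint union, over
non-empty $J\subset\mathbb Z/n\mathbb Z$, of the events $E_{n,J}$ that the resets take place exactly
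at the times indexed by $J$.

The event $E_{n,J}$ says that, on each arc between consecutive elements of $J$, the trajectory
started from $b$ is first reset at the end of the arc. Distinct arcs use distinct blocks. So
$\E[e^{-q\Gamma_n};E_{n,J}]=w_{m_1}\cdots w_{m_j}$, where $m_1,\dots,m_j$ are the numbers of blocks
in the arcs. A set $J$ of size $j$ with one marked element is the same thing as a point of
$\mathbb Z/n\mathbb Z$ together with a composition of $n$ into $j$ parts. Comparing with
\eqref{logU}, we obtain
\begin{equation}\label{logU2}
\ln U_\eta(q)=\sum_{n\ge1}\frac1n\,\E[e^{-q\Gamma_n};E_n].
\end{equation}

We claim that, with $t=\Gamma_n$,
\[
E_n=\{\xi_t>0\text{ and }Y^\circ_{\Gamma_k}<b\text{ for some }k<n\}.
\]
Suppose that a periodic trajectory is reset at $\Gamma_k$. The solution without resets started from
$b$ at $\Gamma_k$ lies below it, so it is strictly below $b$ one period later. By the properties of
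\eqref{displacement} for the rotated environment, $\xi_t>0$ and $Y^\circ_{\Gamma_k}<b$.

Conversely, let $\xi_t>0$. The period map of the dynamics with resets sends $[b,\infty)$
continuously into itself. For large $y$ it equals $Y^y_t$, which is less than $y$. So it has a fixed
point. If the corresponding trajectory has no reset, then it is $Y^\circ$, and
$Y^\circ_{\Gamma_k}\ge b$ for all $k$. This proves the claim.

Given $\Gamma_n=t$, the points $\Gamma_0,\dots,\Gamma_{n-1}$ consist of $0$ and $n-1$ independent
uniform points. After an independent uniform rotation they become $n$ independent uniform points.
By rotation invariance, $\P(E_n\,|\,\Gamma_n=t)=\E[1-(1-L_t/t)^n]$. We insert this and the gamma
density of $\Gamma_n$ in \eqref{logU2}, and conclude with
\[
\sum_{n\ge1}\frac{\eta^nt^{n-1}e^{-\eta t}}{n!}\Big(1-\Big(1-\frac{L_t}t\Big)^n\Big)
=\frac{1-e^{-\eta L_t}}t .\qedhere
\]
\end{proof}

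\subsection{Non-absorption}
We now compare $U_\eta$ with the Laplace transform of $Q_x$.

\begin{lemma}\label{ratio}
For each $x\in\R$, the ratio $\Lap Q_x(q)/U_1(q)$ is bounded in $q>0$ and converges as
$q\downarrow0$. The limit is positive if $x>b$.
\end{lemma}

\begin{proof}
Take $\eta=1$. For $q\ge0$ and $y\in[-\infty,b]$, let
\[
\phi_q(y)=\E\int_0^{T_1}e^{-qt}\1_{\{Y^y_t<x\}}\ud t .
\]
This is non-increasing in $y$, and $\phi_0(b)>0$ if $x>b$. By Lemma \ref{dual} and the strong Markov
property,
\begin{equation}\label{renewal}
\Lap Q_x(q)=\sum_{j\ge0}\E\big[e^{-qT_j}\phi_q(Y_{T_j})\big].
\end{equation}

We first show that $\phi_0(-\infty)<\infty$. We have
\[
\phi_0(-\infty)\le\E\int_0^{T_1}\1_{\{Y^b_t<x\}}\ud t+\int_0^\infty\P(Y_t<x\le Y^b_t)\ud t .
\]
The second term is finite by Lemmas \ref{dual} and \ref{apriori}(a). For the first term, note that
$Y^x$ cannot stay in $[b,\infty)$ during $[0,n]$ if $\xi_n>x-b+ng(b)$. By \eqref{delta}, this event
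has positive probability for large $n$. On it, $Y^x$ spends a positive time below $b$ during
$[0,n+1]$. Hence, from any position below $x$, a reset occurs within time $n+1$ with probability
bounded away from $0$. So \eqref{trials} applies.

By \eqref{renewal}, the ratio is bounded by $\phi_0(-\infty)$. If $\P(T_1=\infty)>0$, then
$U_1(0+)<\infty$ and the lemma follows by monotone convergence. Suppose now that $T_1<\infty$
a.s., so that $U_1(0+)=\infty$. Since
\[
0\le\phi_0(y)-\phi_q(y)\le\phi_0(-\infty)-\phi_q(-\infty)\to0,
\]
we may replace $\phi_q$ by $\phi_0$ in \eqref{renewal}, at the cost of $o(U_1(q))$.

Let $\Theta_j$ be the flow map of \eqref{Y} from time $T_{j-1}$ to time $T_j$. It is non-decreasing
and maps $[-\infty,b]$ into itself, and the pairs $(T_j-T_{j-1},\Theta_j)$ are i.i.d. Reversing
their order gives
\[
\E[e^{-qT_j}\phi_0(Y_{T_j})]=\E[e^{-qT_j}\Xi_j],\qquad
\Xi_j:=\phi_0\big(\Theta_1\circ\dots\circ\Theta_j(-\infty)\big).
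\]
The bounded variables $\Xi_j$ decrease to a limit $\Xi\ge\phi_0(b)$. By the renewal property,
$\E[(\sum_je^{-qT_j})^2]\le2U_1(q)^2$ and
$\sum_{j\ge k}\E[e^{-qT_j}\Xi_k]=U_1(q)\E[e^{-qT_k}\Xi_k]$. So, by the Cauchy--Schwarz inequality,
for every $k$,
\[
\Big|\frac1{U_1(q)}\sum_{j\ge0}\E[e^{-qT_j}\Xi_j]-\E[e^{-qT_k}\Xi_k]\Big|
\le\frac{k\,\phi_0(-\infty)}{U_1(q)}+\sqrt2\,\|\Xi_k-\Xi\|_2 .
\]
Letting $q\downarrow0$ and then $k\to\infty$ shows that the ratio converges to $\E[\Xi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spitzer}]
The density of $\nu_z$ is positive and at most $ze^{-x}$. So Lemmas \ref{dual}, \ref{apriori}(b) and
\ref{ratio} and dominated convergence show that $\Lap F_z(q)/U_1(q)$ has a limit in $(0,\infty)$.
We have $p_1(t)\le t\wedge p(t)$. In view of Lemma \ref{cyclic}, it remains to prove that
\begin{equation}\label{gap}
\int_1^\infty\big(p(t)-p_1(t)\big)\frac{\ud t}t<\infty .
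\end{equation}

Choose $x$ such that $\P(\sup_{s\le1}Y^b_s<x)\ge1/2$, and let $\eta>0$ be arbitrary. Let $A_k$ be
the event that some $T_j$ belongs to $[k,k+1)$. We apply the Markov property at the first such
$T_j$. Since $Y_{T_j}\le b$, we get $\P(A_k)\le2Q_x(k+1)$. We also get that the expected number of
$T_j$'s in $[k,k+1)$ is at most
\[
\P(A_k)\,\E\big[\#\{j:T_j\le1\}\big]\le e\,U_\eta(1)\P(A_k).
\]
As $Q_x$ is non-increasing, it follows that for $q\le1$,
\[
\frac{U_\eta(q)}{U_\eta(1)}\le2e\sum_{k\ge0}e^{-qk}Q_x(k+1)\le2e^2\Lap Q_x(q)\le C\,U_1(q),
\]
where $C$ does not depend on $\eta$ or $q$. By Lemma \ref{cyclic}, this means that
\[
\int_0^\infty(e^{-qt}-e^{-t})\big(p_\eta(t)-p_1(t)\big)\frac{\ud t}t\le\ln\big(CU_1(1)\big).
\]
The integrand is non-negative for $\eta\ge1$, and $p_\eta\uparrow p$ as $\eta\to\infty$. Letting
$\eta\to\infty$ and then $q\downarrow0$ gives \eqref{gap}.
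\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Theorem \ref{spitzer}, \eqref{fristedt} and \eqref{pDelta} give, with $C(z)=h(z)/k_1$,
\begin{equation}\label{abel}
\frac{\Lap F_z(q)}{\Lap\Pi(q)}\sim C(z)\exp\Big\{-\int_1^\infty e^{-qt}\Delta(t)\frac{\ud t}t\Big\},
\qquad q\downarrow0 .
\end{equation}
In particular, for every oscillating environment, {\bf (C)} holds if and only if this ratio stays
away from $0$. So {\bf (C)} does not depend on $\delta$. We need two more lemmas. The first proves
(ii) and does not use {\bf (H1)}.

\begin{lemma}\label{xlogx}
If $\int^\infty\theta\,\widehat V(\ln\theta)\mu(\ud\theta)<\infty$, then {\bf (C)} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{moment}, $\int g\,\ud\widehat V<\infty$. Let $\sigma_0=0$ and
$\sigma_j=\inf\{t>\sigma_{j-1}:\xi_t-\xi_{\sigma_{j-1}}>1\}$, and put
\[
A_j=\int_{\sigma_{j-1}}^{\sigma_j}g(b-\xi_t+\xi_{\sigma_{j-1}})\ud t .
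\]
The pairs $(\sigma_j-\sigma_{j-1},A_j)$ are i.i.d. By \eqref{green} and dominated convergence, we
can take $b$ so large that $\E[A_1]<1$. Then the event
$\Omega_0=\{\sum_{i\le j}(A_i-1)\le0\text{ for all }j\}$ has probability $\omega>0$.

Let $D_j=(Y_{\sigma_j}-b)^+$, so that $D_0=0$. After time $\sigma_{j-1}$, the process $Y$ lies below
the solution of \eqref{Y} started from $b+D_{j-1}$. That solution is at least
$b-\xi_t+\xi_{\sigma_{j-1}}$ at time $t$, so its total drift up to time $\sigma_j$ is at most $A_j$.
Hence $D_j\le(D_{j-1}+A_j-1)^+$, and by iteration
\[
D_j\le\max_{0\le k\le j}\sum_{k<i\le j}(A_i-1).
\]
Reversing the order of the first $j$ pairs, we get
$\E[e^{-q\sigma_j};Y_{\sigma_j}\le b]\ge\E[e^{-q\sigma_j};\Omega_0]$.

The variable $N=\#\{j\ge0:\sigma_j<\mathbf e_q\}$ is geometric with parameter
$\pi_q=\P(S_{\mathbf e_q}\le1)$. So $\P(N\le m)\le m\pi_q$ for every real $m>0$. With
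$m=\omega/(2\pi_q)$ we obtain
\[
\sum_{j\ge0}\E[e^{-q\sigma_j};Y_{\sigma_j}\le b]\ge\E[N;\Omega_0]\ge m(\omega-m\pi_q)
=\frac{\omega^2}{4\pi_q}.
\]
Also $\E\int_0^{\sigma_1}e^{-t}\1_{\{Y^b_t<b+1\}}\ud t>0$. The Markov property at the times
$\sigma_j$ therefore gives $\Lap Q_{b+1}(q)\ge c/\pi_q$ for $q\le1$. By Lemma \ref{dual} and
\eqref{fristedt}, $\Lap F_z(q)\ge c\,\Lap\Pi(q)$ for small $q$. We conclude with \eqref{abel}.
\end{proof}

The second lemma is Tauberian. Under Spitzer's condition it can be replaced by Karamata's theorem
and the monotone density theorem.

\begin{lemma}\label{tauber}
Let $F\ge0$ be bounded and non-increasing. Let $u:(0,\infty)\to[0,1]$ be measurable, with
$\liminf_{t\to\infty}t^{-1}\int_0^tu>0$. Suppose that, for some $h>0$,
\[
\Lap F(q)\sim h\exp\Big\{\int_1^\infty e^{-qt}u(t)\frac{\ud t}t\Big\},\qquad q\downarrow0 .
\]
If $t_k\to\infty$ and $u(t_k\,\cdot)\to w$ in the weak-$*$ topology of $L^\infty(0,\infty)$, then
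$t_kF(t_k)/\Lap F(1/t_k)$ converges to a number in $(0,\infty)$ that depends only on $w$.
\end{lemma}

\begin{proof}
The non-increasing functions $f_k(s)=t_kF(t_ks)/\Lap F(1/t_k)$ satisfy, for $\lambda>0$,
\[
\Lap f_k(\lambda)=\frac{\Lap F(\lambda/t_k)}{\Lap F(1/t_k)}\longrightarrow
\Lambda(\lambda):=\exp\Big\{\int_0^\infty(e^{-\lambda s}-e^{-s})w(s)\frac{\ud s}s\Big\}.
\]
By the continuity theorem, $f_k(s)\ud s$ converges vaguely to a measure on $[0,\infty)$ with Laplace
transform $\Lambda$.

The assumption on $u$ gives $\int_0^sw\ge cs$ for all $s$. Hence
$-\Lambda'(\lambda)/\Lambda(\lambda)=\Lap w(\lambda)\ge c/\lambda$, so that $\Lambda(\infty)=0$ and
$\Lambda(0+)=\infty$. The limit measure thus has no atom at $0$ and has infinite mass. As the $f_k$
are non-increasing, it has a non-increasing density $f$, which must be positive, and $f_k\to f$ at
the continuity points of $f$.

Finally, $-\Lambda'=\Lambda\cdot\Lap w$ means that $sf(s)=\int_0^sw(s-r)f(r)\ud r$ for a.e.\ $s$.
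The right-hand side is continuous, so the monotone function $f$ is continuous on $(0,\infty)$.
Therefore $f_k(1)\to f(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every sequence $t_k\to\infty$ has a subsequence along which the functions
$s\mapsto\P(\xi_{t_ks}>0)$ converge weak-$*$. By {\bf (H1)}, \eqref{fristedt} and Lemma
\ref{tauber}, it follows that
\begin{equation}\label{Pilow}
\liminf_{t\to\infty}\frac{t\,\Pi(t)}{\Lap\Pi(1/t)}>0 .
\end{equation}

Suppose that $t^{-1}\int_1^t\Delta\to0$. Then $\Delta(t\,\cdot)\to0$ weak-$*$ as $t\to\infty$. So
$p(t_k\,\cdot)$ and $\P(\xi_{t_k\cdot}>0)$ have the same subsequential limits. Lemma \ref{tauber},
applied to $F_z$ and to $\Pi$, gives
\[
\frac{F_z(t)}{\Pi(t)}\sim\frac{\Lap F_z(1/t)}{\Lap\Pi(1/t)} .
\]
Moreover,
\[
\int_1^\infty e^{-s/t}\Delta(s)\frac{\ud s}s-\int_1^t\Delta(s)\frac{\ud s}s
=\int_{1/t}^\infty\frac{e^{-s}-\1_{\{s\le1\}}}s\,\Delta(ts)\ud s\longrightarrow0 ,
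\]
because the kernel is integrable on $(0,\infty)$. Together with \eqref{abel}, this proves (iii).

If {\bf (C)} holds, then $t^{-1}\int_1^t\Delta\to0$ by Kronecker's lemma, and (iii) gives
$c(z)\in(0,\infty)$. If {\bf (C)} fails, we use $tF_z(t)\le e\,\Lap F_z(1/t)$, which holds since
$F_z$ is non-increasing. With \eqref{Pilow} and \eqref{abel}, it gives $c(z)=0$. Part (ii) is Lemma
\ref{xlogx}.
\end{proof}

\section{Proof of Theorem \ref{stable}}\label{secstable}

We assume {\bf (H3)} and write $r(x)=a^{-1}(x\vee1)$. This function is regularly varying with index
$\alpha$. For $x\ge1$,
\begin{equation}\label{rG}
G(x)=\int_1^{r(x)}\frac{\ud t}{a(t)},\qquad\text{so that}\qquad\frac{r(x)}x\le1+G(x).
\end{equation}
Hence $G(2x)-G(x)\le r(2x)/x\le C(1+G(x))$. By Fubini's theorem,
\begin{equation}\label{test}
\int_1^\infty g(a(t))\frac{\ud t}{a(t)}=\int g\,\ud G=\int_0^\infty|g'(x)|G(x)\ud x .
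\end{equation}
So the second equivalence in the theorem follows from Lemma \ref{moment}. It remains to show that
{\bf (C)} holds if and only if \eqref{test} is finite.

We use the following standard facts. The limit law has a density $f$ which is bounded, continuous
and positive on $\R$. The process $\xi_{t\,\cdot}/a(t)$ converges in the Skorokhod space to a stable
process which is not monotone. The moments of $\xi_t/a(t)$ of order $\alpha/2$ are bounded for
$t\ge1$ \cite[Lemma 5.2.2]{IL}. Hence there are $c_0>0$ and $x_1\ge1$ such that, for $x\ge x_1$,
\begin{equation}\label{scale}
\P(\xi_{r(x)}>3x)\ge c_0,\qquad\P(S_{r(x)}<x)\ge c_0,\qquad\E\big[|\xi_{r(x)}/x|^{\alpha/2}\big]\le C .
\end{equation}
By the local limit theorems of Gnedenko and Stone \cite[Section 8.4]{BGT}, there is $l>0$ such that
\begin{equation}\label{llt}
\sup_{y\in\R}\big|a(t)\P(y<\xi_t\le y+l)-lf(y/a(t))\big|\longrightarrow0 .
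\end{equation}
Here $l$ is the span if $\xi_1$ is lattice. Non-integer times are handled by conditioning on
$\xi_t-\xi_{\lfloor t\rfloor}$. In particular, for large $t$ and every interval $J$,
\begin{equation}\label{conc}
\P(\xi_t\in J)\le C(1+|J|)/a(t).
\end{equation}

\subsection{Necessity}
Let $\xi^*_t=\sup_{s\le t}|\xi_s|$. If $\xi_t>0$ and $\inf Y^\circ<b$, then \eqref{Y} and
\eqref{balance} give $\sup Y^\circ\le b+3\xi^*_t$. Using \eqref{balance} again, we get
$\xi_t\ge tg(b+3\xi^*_t)$. Consequently, for every $k>1$,
\begin{equation}\label{lower}
\Delta(t)\ge\P\big(0<\xi_t<tg(b+3ka(t)),\ \xi^*_t\le ka(t)\big).
\end{equation}

Let $J=(y,y+l]\subset(0,a(t)]$. By \eqref{llt}, $\P(\xi_t\in J)\ge2c/a(t)$ for large $t$. If
$\xi_t\in J$ and $\xi^*_t>ka(t)$, then one of the variables $\sup_{s\le t/2}|\xi_s|$ and
$\sup_{t/2\le s\le t}|\xi_t-\xi_s|$ exceeds $(k-1)a(t)$. We condition on the corresponding half of
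the path and apply \eqref{conc} to the other half. By tightness, the probability of this event is at
most $c/a(t)$ once $k$ is large. So
\[
\P\big(\xi_t\in J,\ \xi^*_t\le ka(t)\big)\ge c/a(t).
\]

Put $\omega(t)=tg(a(t))/a(t)$, and choose $k'>1$ such that $b+3ka(t)\le a(k't)$ for large $t$.
Summing over disjoint intervals $J$ in \eqref{lower}, we get for large $t$
\[
\Delta(t)\ge c\,\big(1\wedge\omega(k't)\big)-C/a(t).
\]
Since $\int_1^\infty\ud t/(ta(t))<\infty$, condition {\bf (C)} implies
$\int_1^\infty(1\wedge\omega(t))\ud t/t<\infty$. Now $\omega(s)\ge\omega(t)/2$ for $t/2\le s\le t$,
so this forces $\omega(t)\to0$. Hence $\int_1^\infty\omega(t)\ud t/t<\infty$, that is, \eqref{test}
is finite.

\subsection{Sufficiency}
Assume that \eqref{test} is finite. We need two estimates, one for the past and one for the future
of a time at which $Y^\circ$ is low.

\begin{lemma}\label{past}
For $t\ge r(x_1)$ and $x\ge0$,
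\[
\int_0^t\P(S_u-\xi_u\le x)\ud u\le Ca(t)(1+G(x)).
\]
\end{lemma}

\begin{proof}
If $x\ge a(t)$, the claim follows from $t\le a(t)(1+G(a(t)))$. By monotonicity we may thus assume
that $x_1\le x\le a(t)$. Let $\sigma_0=0$ and
$\sigma_{j+1}=\inf\{u>\sigma_j:\xi_u-\xi_{\sigma_j}>x\}$.

If $u\in[\sigma_j,\sigma_{j+1})$ and $S_u-\xi_u\le x$, then $\xi_u-\xi_{\sigma_j}\ge-x$. By
\eqref{scale} and \eqref{trials}, the conditional expected measure of the set of such $u$ is at most
$r(x)/c_0$. So the integral is at most
\[
\frac{e\,r(x)}{c_0}\sum_{j\ge0}\E[e^{-\sigma_j/t}]=\frac{e\,r(x)}{c_0(1-\E[e^{-\sigma_1/t}])} .
\]
Let $m=\lceil a(t)/x\rceil$. On $\{S_t<a(t)\}$ we have $\sigma_m>t$. Hence
$\E[e^{-\sigma_1/t}]^m\le1-c_0(1-e^{-1})$, which gives $1-\E[e^{-\sigma_1/t}]\ge cx/a(t)$. We
conclude with \eqref{rG}.
\end{proof}

\begin{lemma}\label{future}
Let $\tau_x=\inf\{t:Y^{b+x}_t<b\}$. If $b$ is large enough, there is $\eps>0$ such that
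$\P(\tau_x\ge t)\le C(r(x)/t)^\eps$ for all $x\ge0$ and $t>0$.
\end{lemma}

\begin{proof}
A solution of \eqref{Y} that stays in $[b,\infty)$ on $[0,t]$ is at least $b+S_u-\xi_u$ at each time
$u\le t$. So its total drift on $[0,t]$ is at most $A_t=\int_0^tg(b+S_u-\xi_u)\ud u$. We have
\begin{equation}\label{layer}
g(b+m)=\int_0^\infty|g'(b+x)|\1_{\{m<x\}}\ud x,\qquad m\ge0 .
\end{equation}
By Lemma \ref{past}, for $b\ge0$ and $t\ge r(x_1)$,
\[
\E[A_t]\le Ca(t)\int_b^\infty|g'(x)|(1+G(x))\ud x .
\]
We fix $b$ so large that the right-hand side is at most $c_0a(t)/2$.

For $y\ge x_1$, put $\chi(y)=1+(A_{r(y)}-\xi_{r(y)})/y$. On $\{\tau_y>r(y)\}$ we have
$0\le Y^{b+y}_{r(y)}-b\le y\chi(y)$. By \eqref{scale} and Markov's inequality,
\[
\P(\chi(y)<0)\ge c_0/2,\qquad\E\big[(1\vee\chi(y))^{\alpha/2}\big]\le C .
\]
By H\"older's inequality there is $\eps\in(0,1)$ such that, for all $y\ge x_1$,
\begin{equation}\label{contract}
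\E\big[(1\vee\chi(y))^{3\eps};\chi(y)\ge0\big]\le1-c_0/4 .
\end{equation}

By monotonicity we may assume that $x\ge x_1$. Let $y_0=x$ and $y_{k+1}=y_k(1\vee\chi_k)$, where
$\chi_0,\chi_1,\dots$ are the variables $\chi(y_0),\chi(y_1),\dots$ computed from the increments of
$\xi$ on consecutive time intervals of lengths $r(y_0),r(y_1),\dots$ Let $\kappa$ be the first $k$
with $\chi_k<0$. By induction and monotonicity, $Y^{b+x}\le b+y_k$ at the start of the $k$-th
interval, unless $\tau_x$ has already occurred. Hence $\tau_x\le\sum_{k\le\kappa}r(y_k)$.

By Potter's bounds \cite[Theorem 1.5.6]{BGT}, $r(y)/r(x)\le C(y/x)^3$ for $y\ge x$. So
\eqref{contract} gives
\[
\E\big[(\tau_x/r(x))^\eps\big]\le C\sum_{k\ge0}\E\big[(y_k/x)^{3\eps};\kappa\ge k\big]
\le C\sum_{k\ge0}(1-c_0/4)^k<\infty .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{stable}]
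Since {\bf (C)} does not depend on $\delta$, we may take $b$ as in Lemma \ref{future}. We cut the
path into independent pieces, as in the local estimates of \cite{ABKV}. For $s\in[t/4,t/2]$, let
\[
D_s=\sup_{s-t/4\le u\le s}\xi_u-\xi_s .
\]
Let $H_s$ be the infimum of those $x\ge0$ for which the solution of \eqref{Y} started from $b+x$ at
time $s$ stays in $[b,\infty)$ until time $s+t/4$. The variables $D_s$ and $H_s$ are independent,
and they depend only on the path of $\xi$ on $[0,3t/4]$.

On the event $\{\xi_t>0,\inf Y^\circ\ge b\}$ we have $Y^\circ_s\ge b+(D_s\vee H_s)$. Therefore
\[
\int_{t/4}^{t/2}g(Y^\circ_s)\ud s\le\mathcal A:=\int_{t/4}^{t/2}g\big(b+(D_s\vee H_s)\big)\ud s .
\]
By \eqref{balance}, one of the four quarters of $[0,t]$ contributes at least $\xi_t/4$ to
$\int_0^tg(Y^\circ_s)\ud s$. We use rotation invariance, and then \eqref{conc} for the last quarter
of the path, which is independent of $\mathcal A$. For $t$ larger than some $t_1$, this gives
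\[
\Delta(t)\le4\,\P(0<\xi_t\le4\mathcal A)\le C\,\frac{1+\E[\mathcal A]}{a(t)} .
\]

The function $u\mapsto\P(S_u-\xi_u\le x)=\P(I_u\ge-x)$ is non-increasing. So Lemma \ref{past} gives
$\P(D_s<x)\le Ca(t)(1+G(x))/t$. Lemma \ref{future} gives $\P(H_s<x)\le C(r(x)/t)^\eps$. We use these
two bounds when $t\ge r(x)$, and the trivial bound $1$ otherwise. By \eqref{layer},
\begin{align*}
\int_{t_1}^\infty\frac{\E[\mathcal A]}{a(t)}\frac{\ud t}t
&\le C\int_0^\infty|g'(b+x)|\Big(\int_1^{r(x)}\frac{\ud t}{a(t)}
+(1+G(x))\int_{r(x)}^\infty\Big(\frac{r(x)}t\Big)^\eps\frac{\ud t}t\Big)\ud x\\
&\le C\int_0^\infty|g'(b+x)|(1+G(x))\ud x<\infty .
\end{align*}
As $\int_1^\infty\ud t/(ta(t))<\infty$, condition {\bf (C)} follows.
\end{proof}

\appendix
\section{Proof of Proposition \ref{counter}}

Take $\gamma=1$ and $\mu(\ud\theta)=\theta^{-2}(\ln\theta)^{-5/2}\1_{\{\theta>e\}}\ud\theta$. Then
$\psi_0(\lambda)\ge\lambda^2$ and $\int\theta\ln\theta\,\mu(\ud\theta)<\infty$. By \eqref{gsize},
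$g(x)\ge cx^{-3/2}$ for $x\ge1$. We write $F=F_1$.

\smallskip
{\it Step 1: subcritical environments.} Let $\xi$ be the sum of a standard Brownian motion, a drift
and a compound Poisson process with bounded positive jumps, with $\E[\xi_1]\in[-1/2,0)$. We show
that $F(t)/\Pi(t)\to0$. Lemma \ref{dual} applies, since its proof does not use oscillation.

The function $\varphi(\lambda)=\ln\E[e^{\lambda\xi_1}]$ satisfies $\varphi''\ge1$, so it has its
minimum at some $\vartheta\in(0,1)$. By Hirano \cite[Lemma A]{Hi} (see also
\cite[Proposition 4.1]{LX}),
\[
\Pi(t)\sim c\,t^{-3/2}e^{t\varphi(\vartheta)} .
\]
From \eqref{backward} we get $v_1(0,\infty)\le(\int_0^1e^{-\xi_s}\ud s)^{-1}\le e^{S_1}$. Hence
$Q_y(1)=\P(v_1(0,\infty)>e^{-y})\le Ce^{\vartheta y}$. Also $X^x_t\le x+\xi_t-tg(x+S_t)$. By the
Markov property,
\[
Q_x(t+1)\le C\,\E\big[e^{\vartheta X^x_t}\big]
\le Ce^{\vartheta x+t\varphi(\vartheta)}\,\E^{(\vartheta)}\big[e^{-\vartheta tg(x+S_t)}\big],
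\]
where $\P^{(\vartheta)}$ is the Esscher transform.

Under $\P^{(\vartheta)}$ the process $\xi$ is centred and has exponential moments. So Doob's
inequality gives $\P^{(\vartheta)}(S_t>t^{3/5})\le e^{-ct^{1/5}}$ for $t\ge1$. If $x\le t^{3/5}$ and
$S_t\le t^{3/5}$, then $tg(x+S_t)\ge ct^{1/10}$. Integrating against $\nu_1(\ud x)$, and using
$\vartheta<1$ for the range $x>t^{3/5}$, we obtain
\[
F(t+1)\le Ce^{t\varphi(\vartheta)-ct^{1/10}} .
\]
This proves the claim.

\smallskip
{\it Step 2: an oscillating environment.} Let $m_k=1/(k+2)$, and let $\xi^{(0)}$ be a standard
Brownian motion with drift $-1/2$. Suppose that $\xi^{(k)}$ has been defined, is of the type of
Step 1, and has mean $-m_k$. Write $F^{(k)}$ and $\Pi^{(k)}$ for the corresponding probabilities.
By Step 1 and the law of large numbers, we can choose $t_k\ge t_{k-1}+1$ (with $t_{-1}=0$) such that
\[
F^{(k)}(t_k)\le m_k\Pi^{(k)}(t_k),\qquad
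\P\big(\xi^{(k)}_t>-m_kt/2\big)\le m_k\quad\text{for all }t\ge t_k .
\]
Then let $\xi^{(k+1)}=\xi^{(k)}+J^{(k+1)}$, where $J^{(k+1)}$ is an independent process making jumps
of size $(m_k-m_{k+1})/\eta_{k+1}$ at rate
\[
\eta_{k+1}=2^{-k-1}\min_{i\le k}\,m_i\Pi^{(i)}(t_i)/t_i .
\]

The increasing limit $\xi$ is a centred L\'evy process, so it oscillates. It coincides with
$\xi^{(k)}$ on $[0,t_k]$, except on an event of probability at most
$t_k\sum_{j>k}\eta_j\le m_k\Pi^{(k)}(t_k)$. Hence
\[
F(t_k)\le2m_k\Pi^{(k)}(t_k)\le2m_k\Pi(t_k),
\]
and $\liminf F/\Pi=0$.

On the other hand, by Lemma \ref{xlogx} and \eqref{abel}, $\Lap F(q)/\Lap\Pi(q)$ has a positive
limit. Since $\xi$ oscillates, $\int_1^\infty\P(\xi_t>0)\ud t/t=\infty$ \cite[Theorem VI.12]{Be}, so
$\Lap\Pi(q)\to\infty$. Therefore $\limsup F/\Pi>0$.

Finally, for $t_k\le t\le t_{k+1}$, Markov's inequality for $J^{(k+1)}_t$ gives
\[
\P(\xi_t>0)\le m_k+\frac{2(m_k-m_{k+1})}{m_k}+m_{k+1},
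\]
which tends to $0$. \qed

\end{document}
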